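# Global weak solutions of the degenerate compressible Navier–Stokes equations up to zero bulk viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions, for large data with vacuum, of the barotropic Navier–Stokes equations with viscosities satisfying the Bresch–Desjardins relation. The bulk viscosity is allowed to vanish. For $\mu=\rho^\alpha$ and $P=a\rho^\gamma$ on $\mathbb T^d$, the result covers all $d\ge2$, $\gamma\ge1$ and $1-1/d\le\alpha\le2\gamma$. In particular it reaches the endpoint $\alpha=2/3$ in three dimensions, which the theorem of Bresch, Vasseur and Yu excludes. The solutions satisfy both the energy and the Bresch–Desjardins entropy inequality. We also treat $\mathbb R^d$ for $d\ge3$ and $\gamma>1$.

## 1. Introduction

On $\Omega=\mathbb T^d$ we consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=\operatorname{div}\mathbb S, \tag{1.1}
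$$
where $P=a\rho^\gamma$ with $a>0$, and
$$
\mathbb S=2\mu(\rho)Du+\lambda(\rho)\operatorname{div}u\,\mathrm{Id},\qquad \lambda=2(\rho\mu'-\mu).
$$
The last identity is the Bresch–Desjardins (BD) relation [BD]. Here $(\nabla u)_{ij}=\partial_ju_i$, with symmetric part $Du$ and antisymmetric part $Au$. Writing $M^\circ$ for the trace-free part of a matrix $M$,
$$
\mathbb S=2\mu(Du)^\circ+\beta\operatorname{div}u\,\mathrm{Id},\qquad \beta=2(\rho\mu'-\alpha_*\mu),\qquad \alpha_*=1-\tfrac1d. \tag{1.2}
$$

The stress is dissipative exactly when the bulk viscosity $\beta$ is nonnegative. Stokes' hypothesis $\beta\equiv0$ corresponds to $\mu=c\rho^{\alpha_*}$. For $d=3$ and $\gamma=5/3$, this is the viscosity law of a monatomic gas of Maxwell molecules along an isentrope.

### Previous results

- Vasseur–Yu [VY] and Li–Xin [LX] constructed global weak solutions for $\mu=\rho$. Li and Xin also treat $\mu=\rho^\alpha$ in two dimensions for $\alpha>1/2$, $\gamma>1$ and $\gamma\ge2\alpha-1$. On $\mathbb R^3$, with the symmetric stress above, they require $\alpha=1$ and $1<\gamma<3$.
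- Bresch–Vasseur–Yu [BVY] treat $\mathbb T^3$, $\gamma>1$ and $\mu\in C^2(0,\infty)$ with
$$\alpha_1\mu\le\rho\mu'\le\alpha_2\mu,\qquad \tfrac23<\alpha_1<\alpha_2<4,\qquad |\rho\mu''|\le C\mu'.$$
- Alazard–Bresch [AB, appendix] improve the functional inequality used in [BVY] and state the resulting extension to power laws with $2/3<\alpha<\infty$.
- Carles–Carrapatoso–Hillairet [CCH] treat $\gamma=1$ with linear viscosity.
- For spherically symmetric flows in three dimensions, [CZZ] and [LL] obtain stronger conclusions, assuming $\alpha>7-2\sqrt{10}>2/3$. For radial planar flows without vacuum, [Li] includes $\alpha=1/2$.

### Results

Let $\mu\in C^1(0,\infty)$ be positive. We assume:

**(A)** $\alpha_*\mu(s)\le s\mu'(s)\le\bar\alpha\mu(s)$ for all $s>0$, with some finite $\bar\alpha\ge1$.

**(B)** Near $s=0$, for some $c>0$, one of the following holds:

- **(B1)** $\mu(s)\ge cs$;
- **(B2)** $\mu(s)\ge cs^{2\gamma}$ and $\beta(s)\ge c\mu(s)$.

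**(C)** Only if $d=2$: either $\inf\beta/\mu>0$ or $\inf\mu(s)/\sqrt s>0$.

By (A), $\mu(s)/s^{\alpha_*}$ is nondecreasing and $0\le\beta\le2\bar\alpha\mu$. We set $\mu(0)=0$. For $\mu=\rho^\alpha$ and $\gamma\ge 1$, the hypotheses say exactly that $\alpha_*\le\alpha\le2\gamma$.

Define $H\ge0$ by $H''(s)=P'(s)/s$ and $H(1)=H'(1)=0$. Define $v$ by $\rho v=2\nabla\mu(\rho)$. The initial data satisfy
$$
\rho_0\ge0,\quad H(\rho_0)\in L^1,\quad \mu(\rho_0)\in W^{1,1},\quad 2\nabla\mu(\rho_0)=\rho_0v_0,\quad \sqrt{\rho_0}\,u_0,\ \sqrt{\rho_0}\,v_0\in L^2. \tag{1.3}
$$
We write $Q_T=(0,T)\times\Omega$, $L^p_tX=L^p(0,T;X)$, $\mathcal O=(0,\infty)\times\mathbb R^d$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Definition.** A pair $(\rho,u)$ with $\rho\ge0$ is a *global weak solution* if the following hold for every $T<\infty$.

1. $\rho\in C_tL^1$, $H(\rho)\in L_t^\infty L^1$, $\mu(\rho)\in L^\infty_tW^{1,1}$, and $\sqrt\rho\,u,\sqrt\rho\,v\in L^\infty_tL^2$.
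2. $F(\rho,u)\in L^2_tH^1$ for all $F\in C_c^\infty(\mathcal O)$, where $F(\rho,u)=0$ on $\{\rho=0\}$.
3. The stress, given by (1.2) on $\{\rho>0\}$ and by $0$ elsewhere, belongs to $L^1(Q_T)$. Equations (1.1) hold against test functions in $C_c^\infty([0,T)\times\Omega)$, with data $(\rho_0,\rho_0u_0)$.

Condition 2 defines $\nabla\rho$ and $\nabla u$ almost everywhere on $\{\rho>0\}$. If $\Xi\in C_c^\infty(\mathcal O;\mathbb R^{1+d})$ is the identity on a compact set $K$, we put $\nabla(\rho,u)=\nabla[\Xi(\rho,u)]$ on $\{(\rho,u)\in K\}$. This is consistent by locality of weak gradients.

The energy, the BD entropy and their dissipations are
$$
\mathcal E=\int\Big(\tfrac12\rho|u|^2+H(\rho)\Big),\qquad \mathcal D_{\mathcal E}=\int_{\{\rho>0\}}\Big(2\mu|(Du)^\circ|^2+\beta(\operatorname{div}u)^2\Big),
$$
$$
\mathcal B=\int\Big(\tfrac12\rho|u+v|^2+H(\rho)\Big),\qquad \mathcal D_{\mathcal B}=\int_{\{\rho>0\}}\Big(2\mu|Au|^2+\frac{2P'\mu'}{\rho}|\nabla\rho|^2\Big).
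$$

**Theorem 1.** *Let $d\ge2$ and $\gamma\ge1$, and assume (A)–(C). For all data (1.3) there is a global weak solution on $\mathbb T^d$ such that, for almost every $t>0$,*
$$
\mathcal E(t)+\int_0^t\mathcal D_{\mathcal E}\le\mathcal E(0),\qquad \mathcal B(t)+\int_0^t\mathcal D_{\mathcal B}\le\mathcal B(0). \tag{1.4}
$$
*For every $b\in C^1(0,\infty)$ with $|b|+s|b'|\le C\mu$, and in particular for $b=\mu$,*
$$
\big[\nabla(b(\rho)u)-u\otimes\nabla b(\rho)\big]^\circ=b(\rho)(\nabla u)^\circ\quad\text{in }\mathcal D'. \tag{1.5}
$$
*If $\inf\beta/\mu>0$, then (1.5) holds without taking trace-free parts, and*
$$
\partial_t\mu(\rho)+\operatorname{div}(\mu(\rho)u)+\tfrac12\lambda(\rho)\operatorname{div}u=0. \tag{1.6}
$$

When $\inf\beta/\mu>0$, (1.5) and (1.6) are the compatibility identities used in [BVY]. When $\beta\equiv0$, (1.5) already identifies the whole stress as a distribution.

**Theorem 2.** *Let $d\ge3$ and $\gamma>1$, and assume (A) and (B). Theorem 1 also holds on $\mathbb R^d$, with $H=P/(\gamma-1)$ and $\rho_0\in L^1(\mathbb R^d)$. Here $\mu(\rho_0)\in W^{1,1}_{\rm loc}$ suffices, the spaces in the Definition are local in $x$, and the integrals in (1.4) are over $\mathbb R^d$.*

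### What is new, and what is not covered

To my knowledge, the following are new for data without symmetry.

- **The endpoint $\alpha=1-1/d$, for every $\gamma\ge1$.** More generally, for $d\ge3$ and under (B1), the bulk viscosity may vanish on any set of densities.
- General $C^1$ laws, with any finite $\bar\alpha$ and no condition on $\mu''$.
- Nonlinear viscosities with $\gamma=1$, in dimensions $d\ge4$, or on $\mathbb R^3$.

The two inequalities (1.4) also sharpen the bounds stated in [BVY].

The lower bound on $\alpha$ is optimal for a dissipative theory. Let $0<\alpha<\alpha_*$, let $u=x$ on a small ball, and let $\rho=\varepsilon+\theta$ with $\theta$ a bump function in that ball. Then $\int\mathbb S:\nabla u<0$ for small $\varepsilon$.

Power laws with $\alpha>2\gamma$ are not covered here, although the statements in [BVY] and [AB] include such exponents. The pressure argument in [BVY, Lemma 2.2 of the arXiv version] estimates $\rho P'/\mu'$ only for $\rho\ge1$. This function is singular at vacuum when $\alpha>\gamma+1$, and I could not verify that step in this range. Theorem 1 covers every law in [BVY] for which $\rho P'/\mu'$ is bounded near vacuum, since then $\mu\ge c\rho^{\gamma+1}$ and (B2) holds. The restriction $\alpha<2\gamma$ also appears in one dimension in [ABS]. No result of [BVY] or [AB] is used below.

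### Method

At the endpoint, neither dissipation controls $\operatorname{div}u$. We compensate with a nonlinear Korn inequality (§2). It is just strong enough for the velocity renormalization of Lacroix-Violet and Vasseur [LV], provided the truncations are logarithmic.

The approximation uses no capillarity. We apply Galerkin's method to the effective velocity of Bresch–Desjardins–Zatorska [BDZ], with a singular pressure that confines the density from both sides and a matching drag. Related singular pressures appear in [BDZ, Pe], and a singular drag appears in [LX]. At low density the pressure is integrated by parts, as in [MV].

## 2. Two Korn inequalities

**Lemma 3.** *Let $d\ge3$, $u\in H^1(\Omega;\mathbb R^d)$ and $g\in H^1\cap L^\infty(\Omega)$. Then*
$$
\int g^2\frac{|\nabla u|^2}{\langle u\rangle^2}\le C_d\int g^2\frac{|(\nabla u)^\circ|^2}{\langle u\rangle^2}+C_d\int|\nabla g|^2 .
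$$

*Proof.* Put $V=u/\langle u\rangle$, so that $|V|\le1$. We have $\nabla V=G\nabla u$ with $G=\langle u\rangle^{-1}(\mathrm{Id}-V\otimes V)$. The eigenvalues of $G$ are $\langle u\rangle^{-1}$, repeated $d-1$ times, and $\langle u\rangle^{-3}$.

Let $\mathsf q(M)=(\operatorname{tr}M)^2-\operatorname{tr}(M^2)$. Since $d\ge3$,
$$\mathsf q(G)\ge(d-1)(d-2)\langle u\rangle^{-2}\ge2\langle u\rangle^{-2}.$$
Write $\nabla u=\vartheta\,\mathrm{Id}+E$ with $E=(\nabla u)^\circ$. Then
$$
\mathsf q(\nabla V)\ge\frac{2\vartheta^2-C|\vartheta||E|-C|E|^2}{\langle u\rangle^{2}}\ge\frac{\vartheta^2-C|E|^2}{\langle u\rangle^{2}}.
$$
On the other hand, $\mathsf q(\nabla V)=\operatorname{div}\big(V\operatorname{div}V-(\nabla V)V\big)$. By mollification of $V$, this identity can be tested with $g^2$. It gives
$$
\int g^2\mathsf q(\nabla V)\le C\|\nabla g\|_2\,\big\|g\nabla u/\langle u\rangle\big\|_2 .
$$
Young's inequality concludes the proof. ∎

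Taking $u=\Lambda x$ locally and letting $\Lambda\to\infty$ gives Hardy's inequality, so Lemma 3 fails for $d=2$. In that dimension we use the following substitute.

**Lemma 4.** *Let $d=2$, let $W$ be a positive bounded function with $\log W\in H^1$, and suppose $\|\nabla\log W\|_2\le K$. Then $\int W|\nabla u|^2\le C_K\int W|(\nabla u)^\circ|^2$ for all $u\in H^1$.*

*Proof.* Let $\ell=\log W$, with mean $\ell_S$ on a square $S$. Trudinger's inequality [Tr], which is scale invariant, gives
$$|S|^{-1}\int_S\exp\big(c|\ell-\ell_S|^2/K^2\big)\le C.$$
Hence $|S|^{-2}\int_SW\int_SW^{-1}\le C_K$, so $W$ is an $A_2$ weight. Calderón–Zygmund operators are bounded on $L^2(W\,dx)$, with norm controlled by the $A_2$ constant [CF]. Apply this to the identity $\operatorname{div}u=2\Delta^{-1}\operatorname{div}\operatorname{div}(\nabla u)^\circ$. ∎

## 3. A chain rule away from vacuum

**Lemma 5.** *Let $\rho\in L^\infty_tH^1$ take values in a compact interval $J\subset(0,\infty)$, and let $u\in L^\infty_tL^2\cap L^2_tH^1$. Suppose that the continuity equation and*
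$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\mathbb M+h$$
*hold with smooth initial data, where $\mathbb M\in L^2(Q_T)$ is symmetric and $h\in L^1(Q_T)$. Let $F\in C^2(J\times\mathbb R^d)$ have bounded first and second derivatives. Then $F=F(\rho,u)$ satisfies*
$$
\partial_t(\rho F)+\operatorname{div}(\rho Fu-\mathbb MF_u)=F_u\cdot h-\rho^2F_\rho\operatorname{div}u-\mathbb M:\nabla[F_u(\rho,u)], \tag{3.1}
$$
*with initial value $\rho_0F(\rho_0,u_0)$.*

*Proof.* Let $j_\varepsilon$ be a mollifier in $x$. Set $\rho^\varepsilon=j_\varepsilon*\rho$, and let $u^\varepsilon=j_\varepsilon*(\rho u)/\rho^\varepsilon$ be the Favre average. These functions are smooth in $x$ and absolutely continuous in $t$. They satisfy the continuity equation, and the momentum equation with right side $\operatorname{div}(j_\varepsilon*\mathbb M-R^\varepsilon)+j_\varepsilon*h$. Here
$$
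R^\varepsilon(x)=\int j_\varepsilon(x-y)\rho(y)\,\delta\otimes\delta\,dy,\qquad\delta=u(y)-u^\varepsilon(x).
$$
Since $\int j_\varepsilon(x-y)\rho(y)\delta\,dy=0$, we have
$$
\rho^\varepsilon\partial_ku^\varepsilon=\int\partial_kj_\varepsilon(x-y)\rho(y)\,\delta\,dy,\qquad \partial_kR^\varepsilon=\int\partial_kj_\varepsilon(x-y)\rho(y)\,\delta\otimes\delta\,dy .
$$
Put $V_\varepsilon(x)^2=\varepsilon^{-d}\int_{B_\varepsilon(x)}|u(y)-u(x)|^2dy$, so that $\|V_\varepsilon\|_2\le C\varepsilon\|\nabla u\|_2$. The two-sided bounds on $\rho$ give
$$
|u^\varepsilon-u|\le CV_\varepsilon,\qquad|\nabla u^\varepsilon|\le CV_\varepsilon/\varepsilon,\qquad|\nabla R^\varepsilon|\le CV_\varepsilon^2/\varepsilon .
$$
Thus $(\rho^\varepsilon,u^\varepsilon)\to(\rho,u)$ strongly in $L^2(Q_T)$ and weakly in $L^2_tH^1$, and $\operatorname{div}R^\varepsilon\to0$ in $L^1(Q_T)$.

The classical chain rule gives (3.1) for $(\rho^\varepsilon,u^\varepsilon)$, with stress $j_\varepsilon*\mathbb M$ and force $j_\varepsilon*h-\operatorname{div}R^\varepsilon$. In that identity, every gradient of $(\rho^\varepsilon,u^\varepsilon)$ is multiplied by a factor converging strongly in $L^2$. We may therefore let $\varepsilon\to0$. ∎

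## 4. A problem with confined density

In this section $\mu$ is smooth, and $\mu,\beta>0$ on $(0,\infty)$. Let $J=(s_-,s_+)$ with $0<s_-<s_+<\infty$. Put $z(s)=\operatorname{dist}(s,\partial J)$ and $m=d+1$.

Let $\tilde H\in C^\infty(J)$ be nonnegative, with $\tilde H''$ comparable to $z^{-m-2}$. Then $1+\tilde H$ is comparable to $z^{-m}$. Put $\tilde P'(s)=s\tilde H''(s)$. In this section the functionals $\mathcal E,\mathcal B,\mathcal D_{\mathcal E},\mathcal D_{\mathcal B}$ are formed with $\tilde H$ and $\tilde P$.

**Proposition 6.** *Let $(\rho_0,u_0)$ be smooth, with $\rho_0(\Omega)\subset J$. Let $0<\eta\le\frac12$ and $r=\eta^2/\sup_J(\mu'(s)/s)$. There is a global solution, with these data, of the continuity equation and*
$$
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\mathbb S-\tilde P'(\rho)(\nabla\rho+ru) \tag{4.1}
$$
*such that $\rho\in J$ almost everywhere and*
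$$\rho\in C_tL^2\cap L^\infty_tH^1,\qquad u\in L^\infty_tL^2\cap L^2_tH^1,\qquad \tilde P'(\rho)(1+|u|^2+|\nabla\rho|^2)\in L^1(Q_T).$$
*For almost every $t$,*
$$
\mathcal E(t)+\int_0^t\mathcal D_{\mathcal E}\le\mathcal E(0),\qquad \mathcal B(t)+\int_0^t\mathcal D_{\mathcal B}\le\mathcal B(0)+2\eta(\mathcal E+\mathcal B)(0). \tag{4.2}
$$

*Proof.* **Step 1: the scheme.** A smooth positive solution of the continuity equation satisfies (1.6). Applying $2\nabla$ to (1.6) gives the BD identity
$$
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes u)=\operatorname{div}(2\mu Au-\mathbb S). \tag{4.3}
$$
Let $X_N$ be the space of vector trigonometric polynomials of degree at most $N$. We require that $w=u+v/2$ belong to $X_N$, that the continuity equation hold exactly, and that (4.1) hold when tested against $X_N$. By (4.3), this amounts to
$$
\partial_t\rho+\operatorname{div}(\rho w)=\Delta\mu(\rho) \tag{4.4}
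$$
and, for all $\psi\in X_N$,
$$
\frac d{dt}\int\rho w\cdot\psi=\int\big(\rho w\otimes u-\tfrac12\mathbb S-\mu Au\big):\nabla\psi-\int\tilde P'(\rho)(\nabla\rho+ru)\cdot\psi, \tag{4.5}
$$
where $u=w-\nabla\mu(\rho)/\rho$. We take $\rho(0)=\rho_0$. We let $w(0)$ be the orthogonal projection of $u_0+v_0/2$ onto $X_N$ in $L^2(\rho_0dx)$.

**Step 2: local existence.** To solve (4.4), extend $\mu|_{\bar J}$ smoothly to $\mathbb R$, with a derivative that is positive everywhere and constant outside a compact set. We use the classical theory of uniformly parabolic quasilinear equations [LSU, Chapter V]. For $w\in\mathrm{Lip}([0,\tau];X_N)$, equation (4.4) has a unique classical solution, smooth in $x$. The space-time Hölder norms of $\rho$ and $\nabla\rho$ are bounded in terms of $\rho_0$, $\sup_t\|w\|_{X_N}$ and an upper bound for $\tau$. By compactness and uniqueness, $\rho\in C_tC^1$ depends continuously on $w$ in the uniform norm.

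Consider the compact convex set of $\Lambda$-Lipschitz curves $w:[0,\tau]\to X_N$ that start at $w(0)$ and stay within distance $1$ of it. For small $\tau$, independently of $\Lambda$, the corresponding densities stay in a fixed compact subset of $J$.

After one integration by parts in the viscous terms, the right side of (4.5) is a continuous function of $(\rho,w)\in C^1(\Omega;J)\times X_N$, and it is bounded on this set. The Gram matrix $\int\rho\,\psi\cdot\psi'$ is uniformly positive, and it is Lipschitz in time by (4.4).

Define $\hat w$ by solving (4.5) with $\hat w$ in place of $w$ on the left side only. Its Lipschitz constant has a bound $\Lambda_0$ independent of $\Lambda$ and $\tau$. With $\Lambda=\Lambda_0$ and $\tau\le1/\Lambda_0$, Schauder's theorem gives a fixed point, which is $C^1$ in time.

**Step 3: entropy and continuation.** Test (4.1) with $2u+v=2w\in X_N$, test (4.3) with $u+v$, and add. The terms $\mathbb S:\nabla v$ cancel, and $Au:\nabla v=0$ because $v$ is a gradient. Put
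$$\mathcal D_r=r\int\tilde P'(\rho)|u|^2,\qquad \mathcal D=\mathcal D_{\mathcal E}+\mathcal D_{\mathcal B}+2\mathcal D_r.$$
We obtain
$$
\frac d{dt}(\mathcal E+\mathcal B)+\mathcal D=-r\int\tilde P'(\rho)\,u\cdot v .
$$
The choice of $r$ gives $r\int\tilde P'|v|^2\le2\eta^2\mathcal D_{\mathcal B}$, so the right side is at most $\eta\mathcal D$. Moreover,
$$\mathcal E+\mathcal B=\int\big(\rho|w|^2+\tfrac14\rho|v|^2+2\tilde H\big),$$
and this is not increased by the initial projection. Therefore
$$
(\mathcal E+\mathcal B)(t)+(1-\eta)\int_0^t\mathcal D\le(\mathcal E+\mathcal B)(0), \tag{4.6}
$$
with the right side evaluated at $(\rho_0,u_0)$.

Suppose a maximal solution has a finite lifespan. By (4.6), $w$ is bounded in $X_N$, so $\nabla\rho$ is bounded. If $z(\rho(t,x_0))=\delta$ is small, it follows that $\int z(\rho)^{-m}\ge c\delta^{d-m}=c/\delta$. By (4.6), $\rho$ therefore stays in a compact subset of $J$. Then $w$ is Lipschitz up to the final time, and Step 2 extends the solution. Hence the Galerkin solution $(\rho_N,u_N)$ is global.

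**Step 4: the limit $N\to\infty$.** Since $\mu$ and $\beta$ are bounded below on $J$, (4.6) bounds
$$\rho_N\ \text{in } L^\infty_tH^1,\qquad u_N\ \text{in } L^\infty_tL^2\cap L^2_tH^1,\qquad \tilde P'(\rho_N)(|u_N|^2+|\nabla\rho_N|^2)\ \text{in } L^1.$$
It also bounds $Z_N=z(\rho_N)^{-m/2}$ in $L^\infty_tL^2\cap L^2_tH^1\subset L^{2+4/d}(Q_T)$. Now $\tilde P'(\rho_N)\le CZ_N^{2+4/m}$ and $m>d$. Hence both $\tilde P'(\rho_N)$ and the last term of (4.1) are bounded in some $L^p(Q_T)$ with $p>1$.

Along a subsequence, $u_N\rightharpoonup u$ in $L^2_tH^1$. By the Aubin–Lions lemma, $\rho_N\to\rho$ in $C_tL^2$ and almost everywhere. Fatou's lemma gives $\rho\in J$ almost everywhere.

For each trigonometric polynomial $\psi$, the functions $t\mapsto\int\rho_Nu_N\cdot\psi$ are equicontinuous. Thus $\rho_Nu_N\to\rho u$ in $C_tH^{-1}$. It follows that $\iint\rho_N|u_N|^2\to\iint\rho|u|^2$, and so $u_N\to u$ in $L^2(Q_T)$.

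We can now pass to the limit in both equations. The weak limit of the last term of (4.1) is identified by Egorov's theorem, since $\tilde P'(\rho_N)\to\tilde P'(\rho)$ almost everywhere. By lower semicontinuity, (4.6) holds in the limit for almost every $t$.

**Step 5: separating the two inequalities.** The force $h=-\tilde P'(\rho)(\nabla\rho+ru)$ satisfies $|h|(1+|u|)\in L^1(Q_T)$. Apply Lemma 5 with $F=M(\sqrt{M^2+|u|^2}-M)$. Since $|F_u|\le|u|$ and $0\le F_{uu}\le\mathrm{Id}$, dominated convergence as $M\to\infty$ gives
$$
\Big[\int\tfrac12\rho|u|^2\Big]_0^t+\int_0^t(\mathcal D_{\mathcal E}+\mathcal D_r)=-\int_0^t\!\!\int\tilde P'(\rho)\,u\cdot\nabla\rho .
$$
Next let $H_k''=\min(\tilde H'',k)$, with $H_k$ tangent to $\tilde H$ at a fixed point of $J$. Lemma 5 with $F=H_k(\rho)/\rho$ gives
$$\Big[\int H_k(\rho)\Big]_0^t=\int_0^t\!\!\int\rho H_k''(\rho)\,u\cdot\nabla\rho.$$
Let $k\to\infty$, using monotone convergence on the left and dominated convergence on the right. Adding the two identities yields the equality
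$$\mathcal E(t)+\int_0^t(\mathcal D_{\mathcal E}+\mathcal D_r)=\mathcal E(0).$$
This proves the first part of (4.2). For the second, subtract the equality from (4.6) and use $\int_0^t\mathcal D\le2(\mathcal E+\mathcal B)(0)$. ∎

## 5. The approximating sequence

We return to the hypotheses of Theorem 1. Constants may depend on $T$ but not on $n$.

**Viscosities.** Let $\kappa_n$ be a smooth probability density supported in $[0,1/n]$, and set
$$
\mu_n(s)=\int\mu(e^\tau s)\kappa_n(\tau)\,d\tau+\frac sn .
$$
Define $\beta_n$ from $\mu_n$ by (1.2). The functions $\mu_n$ are smooth and satisfy (A)–(C) with uniform constants. They converge to $\mu$ in $C^1_{\rm loc}(0,\infty)$ and locally uniformly on $[0,\infty)$. A bound $\inf\beta/\mu>0$ is also inherited uniformly. In addition,
$$
\mu\le\mu_n\le C\mu+s,\qquad\mu_n'\ge\frac1n,\qquad\beta_n\ge\frac{2s}{dn}. \tag{5.1}
$$

**Data.** There are smooth data with $e^{-n}\le\rho_{0n}\le e^n$ such that
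$$
\rho_{0n}\to\rho_0,\quad H(\rho_{0n})\to H(\rho_0)\ \text{ in }L^1,\qquad \sqrt{\rho_{0n}}\,(u_{0n},v_{0n})\to\sqrt{\rho_0}\,(u_0,v_0)\ \text{ in }L^2, \tag{5.2}
$$
where $v_{0n}$ is computed with $\mu_n$.

To construct them, first truncate $\rho_0$ to $[1/k,k]$. This gives an $H^1$ function and multiplies $\sqrt{\rho_0}v_0$ by $1_{\{1/k<\rho_0<k\}}$. Then mollify the density, and approximate $\sqrt{\rho_0}u_0$ in $L^2$ by smooth fields. For fixed smooth positive data, replacing $\mu$ by $\mu_n$ causes an error that tends to zero. A sufficiently slow diagonal sequence gives (5.2).

**Solutions.** Take $J_n=(e^{-3n},e^{3n})$, $\eta=1/n$ and $\tilde H_n=H+B_n$. Here $B_n\ge0$ is smooth and convex, vanishes on $[e^{-2n},e^{2n}]$, and satisfies $B_n''=z^{-m-2}$ near $\partial J_n$. Let $(\rho_n,u_n)$ be given by Proposition 6. Its drag coefficient satisfies $r_n\le Cn^{-2}$.

With all coefficients evaluated at $\rho_n$, put
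$$
\Theta_n^2=\mu_n|(\nabla u_n)^\circ|^2+\beta_n(\operatorname{div}u_n)^2+\frac{P'\mu_n'}{\rho_n}|\nabla\rho_n|^2 .
$$
Since $\tilde H_n\ge H$ and $\tilde P_n'\ge P'$, (4.2) gives
$$
\sup_t\int\big(\rho_n|u_n|^2+\rho_n|v_n|^2+H(\rho_n)\big)+\iint\Theta_n^2\le C. \tag{5.3}
$$
By (A), $|\mathbb S_n|\le C\sqrt{\mu_n}\,\Theta_n$. Since $H$ is superlinear, also when $\gamma=1$,
$$
\omega(K):=\sup_{n,t}\int_{\{\rho_n>K\}}\rho_n\longrightarrow0\quad\text{as }K\to\infty .
$$

**Lemma 7.**

*(a) $\mu_n(\rho_n)$ is bounded in $L^\infty_tW^{1,1}$, and $\mu_n(\rho_n)/\sqrt{\rho_n}$ is bounded in $L^\infty_tH^1$.*

*(b) $P(\rho_n)$ and $1_{\{\rho_n>1\}}\nabla P(\rho_n)$ are equi-integrable on $Q_T$.*

*(c) $\sqrt{\mu_n}\,\nabla u_n/\langle u_n\rangle$ is bounded in $L^2(Q_T)$.*

*Proof.* (a) The two gradients are bounded by $C\rho_n|v_n|$ and $C\sqrt{\rho_n}|v_n|$ respectively. By the mass bound, $\rho_n\le C$ on half of $\Omega$. Both functions are bounded there, because $\alpha_*\ge1/2$. Poincaré's inequality gives the claim.

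(b) For $s\ge1$ we have $\mu_n'(s)\ge cs^{-1/d}$. Hence $|\nabla P(\rho_n)|\le C\Theta_n\big(P(\rho_n)\rho_n^{1/d}\big)^{1/2}$ on $\{\rho_n>1\}$. Let $d'=d/(d-1)$. At a fixed time and for $K\ge1$, Hölder's inequality gives
$$
\int_{\{\rho_n>K\}}|\nabla P(\rho_n)|\le C\|\Theta_n\|_2\,\|P(\rho_n)\|_{d'}^{1/2}\,\omega(K)^{1/(2d)}. \tag{5.4}
$$
Apply the embedding $W^{1,1}\subset L^{d'}$ to $P(\max(\rho_n,1))$, and use (5.4) with $K=1$. Since $P\le C(1+H)$, this gives
$$\|P(\rho_n)\|_{d'}\le C+C\|\Theta_n\|_2\|P(\rho_n)\|_{d'}^{1/2}.$$
Thus $\|P(\rho_n)\|_{d'}\le C(1+\|\Theta_n\|_2^2)$. Integrating in time,
$$
\iint_{\{\rho_n>K\}}\big(P(\rho_n)+|\nabla P(\rho_n)|\big)\le CK^{-1/d}+C\omega(K)^{1/(2d)} .
$$
On $\{1<\rho_n\le K\}$, the gradient $\nabla P(\rho_n)$ is bounded in $L^2$. This proves (b).

(c) Let $d\ge3$. Under (B1), take $\zeta\equiv1$. Under (B2), choose $s_0>0$ with $\beta_n\ge c\mu_n$ on $(0,s_0]$, and take a smooth $\zeta$ with values in $[0,1]$ that vanishes on $[0,s_0/2]$ and equals $1$ on $[s_0,\infty)$.

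In both cases $\mu_n'+P'\ge c$ on the support of $\zeta$. Put $g=\zeta(\rho_n)\sqrt{\mu_n(\rho_n)}$. By (A),
$$
|\nabla g|^2\le C\,1_{\operatorname{supp}\zeta}(\rho_n)\frac{\mu_n'}{\rho_n}|\nabla\rho_n|^2\le C(\rho_n|v_n|^2+\Theta_n^2).
$$
Also $\mu_n|\nabla u_n|^2\le g^2|\nabla u_n|^2+C\Theta_n^2$. Lemma 3 and (5.3) give (c).

Let $d=2$. If $\inf\beta/\mu>0$, then (c) follows from (5.3). Otherwise $\mu_n(s)\ge c\sqrt s$, so $|\nabla\log\mu_n(\rho_n)|\le C\sqrt{\rho_n}|v_n|$. Lemma 4 then applies with $W=\mu_n(\rho_n)$. ∎

**The renormalized equation.** Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
$$
\phi_n(s)=\chi\Big(\frac{\log s}{n}\Big),\qquad p_n(s)=\int_0^s\chi\phi_nP',\qquad q_n(s)=\int_0^s(1-\chi)\phi_nP' .
$$
Then $|s\phi_n'|\le C/n$, and $\tilde P_n'=P'$ on the support of $\phi_n$. By (B), $p_n(s)\le P(\min(s,2))\le C\sqrt{\mu_n(s)}$. Consequently
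$$
\Sigma_n:=\phi_n\mathbb S_n-p_n\mathrm{Id}\quad\text{satisfies}\quad|\Sigma_n|\le C\sqrt{\mu_n}\,(1+\Theta_n). \tag{5.5}
$$
For $\varphi\in C_c^\infty(\mathbb R^d)$, write $\varphi'$ for its gradient and $\varphi''$ for its Hessian. Put
$$[\varphi]=\sup_\xi\langle\xi\rangle|\varphi''(\xi)|.$$

**Lemma 8.** *The function $y_n=\rho_n\phi_n(\rho_n)\varphi(u_n)$ satisfies*
$$
\partial_ty_n+\operatorname{div}\big(y_nu_n-\Sigma_n\varphi'(u_n)\big)+\varphi'(u_n)\cdot\nabla q_n(\rho_n)=R_n, \tag{5.6}
$$
*with initial value $\rho_{0n}\varphi(u_{0n})$, where*
$$\|R_n\|_{L^1(Q_T)}\le C[\varphi]+C_\varphi n^{-1/2}$$
*and $C$ is independent of $\varphi$.*

*Proof.* Apply Lemma 5 with $F=\phi_n(\rho)\varphi(u)$. Use the splitting $\phi_n\nabla P=\nabla p_n+\nabla q_n$ and the identity
$$\varphi'\cdot\nabla p_n=\operatorname{div}(p_n\varphi')-p_n\operatorname{tr}(\varphi''\nabla u_n).$$
This gives (5.6) with
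$$
R_n=-\Sigma_n:(\varphi''\nabla u_n)-\rho_n^2\phi_n'\varphi\operatorname{div}u_n-\phi_n'\,\varphi'\cdot\mathbb S_n\nabla\rho_n-r_n\phi_nP'\,u_n\cdot\varphi' .
$$
The first term has $L^1$ norm at most $C[\varphi]$, by (5.5) and Lemma 7(c). From (5.1) and (A),
$$
\sqrt{\rho_n}\,|\operatorname{div}u_n|\le C\sqrt n\,\Theta_n,\qquad\frac{\sqrt{\mu_n}}{\rho_n}|\nabla\rho_n|\le C\sqrt n\,\sqrt{\rho_n}|v_n| .
$$
Since $|s\phi_n'|\le C/n$, the second and third terms have $L^1$ norm at most $C_\varphi n^{-1/2}$. The last has norm at most $C_\varphi r_n$, because $\varphi$ has compact support and $P'\le C(1+P)$. ∎

For a fixed index $i$ we use the logarithmic truncations
$$\varphi_k(\xi)=\xi_i\,\chi\big(k^{-1}\log\langle\xi\rangle\big).$$
They satisfy
$$
\varphi_k(\xi)=\xi_i\ \text{ if }\langle\xi\rangle\le e^k,\qquad|\varphi_k|\le|\xi|,\qquad|\varphi_k'|\le C,\qquad[\varphi_k]\le C/k. \tag{5.7}
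$$

## 6. Proof of Theorem 1

We extract subsequences without relabelling, diagonally in $T$.

**Step 1: the density.** The truncation of $\rho_n$ to $[1/K,K]$ is bounded in $L^\infty_tH^1$. It differs from $\rho_n$ by at most $C/K+\omega(K)$ in $L^\infty_tL^1$. Thus all the $\rho_n(t)$ lie in one compact subset of $L^1$.

Since $\partial_t\rho_n$ is bounded in $L^\infty_tW^{-1,1}$, the Arzelà–Ascoli theorem gives $\rho_n\to\rho$ in $C_tL^1$ and almost everywhere. With Lemma 7(a), it follows that
$$
\sqrt{\rho_n}\to\sqrt\rho,\qquad\sqrt{\mu_n(\rho_n)}\to\sqrt{\mu(\rho)}\qquad\text{in }L^2(Q_T). \tag{6.1}
$$

**Step 2: the momentum.** Write $U_n=(\rho_n,u_n)$. By (5.3) and Lemma 7(c),
$$
F(U_n)\ \text{ is bounded in }L^2_tH^1\ \text{ for every }F\in C_c^\infty(\mathcal O). \tag{6.2}
$$
Fix $\varphi$. For $n\ge K$, both $y_n$ and $\rho_n\varphi(u_n)$ differ from $\rho_n\phi_K(\rho_n)\varphi(u_n)$ by at most $C_\varphi(e^{-K}+\omega(e^K))$ in $L^1(Q_T)$. Together with (6.2), this shows that
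$$\limsup_n\|y_n-j_\varepsilon*y_n\|_{L^1(Q_T)}\to0\quad\text{as }\varepsilon\to0.$$
For fixed $\varepsilon$, (5.6) bounds $j_\varepsilon*y_n$ in $W^{1,1}(Q_T)$. Hence $y_n$, and with it $\rho_n\varphi(u_n)$, is precompact in $L^1(Q_T)$.

By (5.3) and (5.7),
$$\|\rho_nu_{n,i}-\rho_n\varphi_k(u_n)\|_{L^1(Q_T)}\le Ce^{-k}.$$
So $\rho_nu_n$ converges in $L^1(Q_T)$ and almost everywhere. By (6.1) and (5.3), its limit vanishes on $\{\rho=0\}$. Write the limit as $\rho u$, with $u=0$ on that set.

The continuity equation passes to the limit. Moreover $U_n\to U=(\rho,u)$ almost everywhere on $\{\rho>0\}$. For $F\in C_c^\infty(\mathcal O)$, we have $F(U_n)\to F(U)$ almost everywhere on all of $Q_T$. By (6.2) this convergence also holds weakly in $L^2_tH^1$, which proves condition 2 of the Definition.

**Step 3: terms containing gradients.** Consider expressions
$$Y_n=c_n(U_n)\nabla U_n+c_n^0(U_n)$$
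whose coefficients are continuous and converge locally uniformly on $\mathcal O$. Let $Y$ be the corresponding limit expression on $\{\rho>0\}$, extended by zero. We claim:

- **(W1)** $\|Y\|_{L^2(Q_t)}\le\liminf\|Y_n\|_{L^2(Q_t)}$ for every $t$.
- **(W2)** If $Y_n$ is equi-integrable and $\iint_{\{\rho=0\}}|Y_n|\to0$, then $Y\in L^1$ and $Y_n\rightharpoonup Y$ in $L^1(Q_T)$.

By Egorov's theorem, $\{\rho>0\}\cap Q_T$ is, up to a null set, an increasing union of sets $E$ on which $U_n\to U$ uniformly and $U$ stays in a compact subset of $\mathcal O$. Choose $\Xi\in C_c^\infty(\mathcal O;\mathbb R^{1+d})$ equal to the identity near that compact set. For large $n$ we have $\nabla U_n=\nabla[\Xi(U_n)]$ almost everywhere on $E$. By Step 2, $Y_n\rightharpoonup Y$ in $L^2(E)$. Both claims follow by exhaustion.

By (6.1), the hypotheses of (W2) hold whenever $|Y_n|$ is bounded by $\sqrt{\rho_n}+\sqrt{\mu_n}$ times a sequence bounded in $L^2(Q_T)$.

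**Step 4: the momentum equation.** Let $p(s)=\int_0^s\chi P'$, $q=P-p$ and $\Sigma=\mathbb S-p(\rho)\mathrm{Id}$. By (5.3) and (5.5), (W2) applies to $y_nu_n$, $\Sigma_n$ and $\Sigma_n\varphi'(u_n)$.

It also applies to $\nabla q_n(\rho_n)$ and $\varphi'(u_n)\cdot\nabla q_n(\rho_n)$. These are equi-integrable by Lemma 7(b). They vanish where $\rho_n\le1$, so they tend to zero almost everywhere on $\{\rho=0\}$. Lemma 7(b) also gives $q_n(\rho_n)\to q(\rho)$ in $L^1$. Hence the limit $q'(\rho)\nabla\rho\in L^1$ is the distributional gradient of $q(\rho)$.

Finally, (5.2) gives $\rho_{0n}\varphi(u_{0n})\to\rho_0\varphi(u_0)$ in $L^1$. Letting $n\to\infty$ in (5.6), we obtain, for $\psi\in C_c^\infty([0,T)\times\Omega)$,
$$
\begin{aligned}
\Big|&\int\rho_0\varphi(u_0)\psi(0)+\iint\rho\varphi(u)(\partial_t\psi+u\cdot\nabla\psi)\\
&-\iint\big(\Sigma\varphi'(u)\cdot\nabla\psi+\psi\,\varphi'(u)\cdot\nabla q(\rho)\big)\Big|\le C[\varphi]\,\|\psi\|_\infty .
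\end{aligned}
$$
Take $\varphi=\varphi_k$ and let $k\to\infty$. By (5.7) the right side tends to zero. Dominated convergence applies on the left, because $\rho\langle u\rangle^2$, $\Sigma$ and $\nabla q(\rho)$ are integrable. Since $p+q=P$, the result is the $i$-th component of the momentum equation, with initial value $\rho_0u_0$.

**Step 5: the inequalities.** For almost every $t$,
$$\big(\rho_n,\ \rho_nu_n,\ \mu_n(\rho_n)\big)(t)\to\big(\rho,\ \rho u,\ \mu(\rho)\big)(t)\quad\text{in }L^1(\Omega).$$
Let $(\Lambda,\Gamma)$ be any weak $L^2$ limit point of $\sqrt{\rho_n}(u_n,v_n)(t)$. Then $\sqrt\rho\,\Lambda=\rho u$ and $\sqrt\rho\,\Gamma=2\nabla\mu(\rho)$. Thus $\mu(\rho(t))\in W^{1,1}$, and $(\Lambda,\Gamma)=\sqrt\rho\,(u,v)$ on $\{\rho>0\}$.

Weak lower semicontinuity and Fatou's lemma now bound $\mathcal E(t)$ and $\mathcal B(t)$ by the lower limits of their approximations. Claim (W1) does the same for each term of the dissipations. So (4.2) and (5.2) imply (1.4). Together with Lemma 7(a), this also gives condition 1 of the Definition.

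**Step 6: the compatibility identities.** Let $\nu,\nu'$ be unit vectors, and let $f\in C^1(\mathbb R)$ be bounded with bounded derivative. Then
$$
\partial_{\nu'}\big(b(\rho_n)f(u_n\cdot\nu)\big)=f(u_n\cdot\nu)\,b'(\rho_n)\partial_{\nu'}\rho_n+b(\rho_n)f'(u_n\cdot\nu)\;\nu\cdot(\nabla u_n)\nu' .
$$
The first term on the right is bounded by $C_f\rho_n|v_n|$. The second is bounded by $C_f\sqrt{\mu_n}\Theta_n$ if $\nu\perp\nu'$, and for all $\nu,\nu'$ if $\inf\beta/\mu>0$. In these cases (W2) gives the same identity for $(\rho,u)$. The choice $f=1$ shows that $\nabla b(\rho)=b'(\rho)\nabla\rho$.

Now let $f$ tend to the identity, with $|f(s)|\le|s|$ and $|f'|\le C$. The products $\mu(\rho)|u|$ and $|u||\nabla b(\rho)|$ are integrable, by Lemma 7(a), (5.3) and (W1). So dominated convergence applies. The matrices $\nu\otimes\nu'$ with $\nu\perp\nu'$ span the trace-free matrices. This proves (1.5), and also its full version when $\inf\beta/\mu>0$.

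Finally, suppose $\inf\beta/\mu>0$. Lemma 5 with $F=\mu_n(\rho)/\rho$ gives (1.6) at level $n$. In this case $\mu_n(s)/\sqrt s\to0$ as $s\to0$, uniformly in $n$. By Lemma 7(a), $\mu_n(\rho_n)/\sqrt{\rho_n}$ therefore converges in $L^2(Q_T)$ to a limit that vanishes on $\{\rho=0\}$. Thus (W2) applies to $\mu_nu_n$, as well as to $\lambda_n\operatorname{div}u_n$, and (1.6) follows. ∎

## 7. Proof of Theorem 2

We approximate $\mathbb R^d$ by large tori. Since $\alpha_*>1/2$, the function
$$\sigma(s)=2\int_0^s\mu'(\tau)\tau^{-1/2}\,d\tau$$
is a homeomorphism of $[0,\infty)$. Let $T_k$ denote truncation to $[1/k,k]$. The function $\sigma(T_k\rho_0)-\sigma(1/k)$ is bounded and vanishes outside a set of finite measure. It belongs to $H^1(\mathbb R^d)$, with gradient $\sqrt{\rho_0}v_01_{\{1/k<\rho_0<k\}}$.

Multiply this function by a sufficiently wide cutoff and apply $\sigma^{-1}$. We obtain bounded, compactly supported densities $\rho^k\le\rho_0$ with
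$$
\rho^k\to\rho_0\ \text{ in }L^1\cap L^\gamma,\qquad\nabla\sigma(\rho^k)\to\sqrt{\rho_0}v_0,\quad\sqrt{\rho^k}u_0\to\sqrt{\rho_0}u_0\ \text{ in }L^2 .
$$
Since $2\nabla\mu(\rho^k)=\sqrt{\rho^k}\,\nabla\sigma(\rho^k)$, the pair $(\rho^k,u_0)$ satisfies (1.3) on any large enough torus. The data construction of §5 and a slow diagonal choice then give smooth data on tori $\Omega_n$ whose sides tend to infinity. Extended by zero outside the centred period cell, these data satisfy (5.2) on $\mathbb R^d$.

Proposition 6 holds on every torus, and (4.2) contains no constant depending on its size. Apply it with $\tilde H_n=P/(\gamma-1)+B_n$. Then (5.3) holds on $\Omega_n$ uniformly in $n$, and the masses are bounded.

Fix a ball $B$. Parts (a) and (b) of Lemma 7 hold on $B$ with the same proofs, using the Poincaré and Sobolev inequalities of $B$. For (c), apply Lemma 3, whose constant depends only on $d$, to $\theta(x)g$, where $\theta$ is a cutoff equal to $1$ on $B$. The additional term $\int g^2|\nabla\theta|^2$ is controlled by (a) on a larger ball.

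Lemma 8 and Steps 1–4 and 6 of §6 use only these bounds and are local in $x$. They apply on every ball, and a diagonal extraction gives a solution on $\mathbb R^d$.

In Step 5, restrict the nonnegative integrands on the left of (4.2) to $B$ and let $n\to\infty$. Then let $B$ increase to $\mathbb R^d$. This gives (1.4). ∎
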